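\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\renewcommand{\H}{\mathbf H}
\newcommand{\1}{\mathbf 1}
\newcommand{\pd}{\mathbf{pd}}
\newcommand{\n}{\mathbf n}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\ssum}{\sum\nolimits^*}

\title{Stopped diffusion processes:\\ sharp rates for the boundary correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a diffusion stopped at the boundary of a multidimensional time-dependent domain, Gobet and Menozzi proved that the Euler scheme with step $\Delta$ has weak error $o(\sqrt\Delta)$ once the boundary is moved inwards by $0.5826\ldots|n^*\sigma|\sqrt\Delta$. We show that the error is $O(\Delta^{(1+\theta)/2})$ when the data and the domain are of H\"older class $\H_{1+\theta}$, for every $\theta\in]0,1]$, and that each of these exponents is optimal. In particular the scheme has order one for $\H_2$ data, with no compatibility condition. For slightly smoother data we compute the coefficient of $\Delta$. We also address their conjecture that the correction works for general It\^o processes. It fails for a drift that remembers the exit time. It holds, with a power gain, when the coefficients are stable under a local resampling of the noise.
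\end{abstract}

\section{Introduction}

\subsection{Statement of the problem}

Let $X$ be the $d$-dimensional diffusion
\[
X_t=x+\int_0^tb(s,X_s)ds+\int_0^t\sigma(s,X_s)dW_s ,
\]
driven by a $d'$-dimensional Brownian motion. Fix $T>0$ and bounded domains $D_t=\{F(t,\cdot)>0\}$, $0\le t\le T$. The usual choice for $F$ is the signed distance to $\partial D_t$. Put $\D=\{(t,y):0<t<T,\ y\in D_t\}$ and $\tau=\inf\{t\le T:X_t\notin D_t\}$, with $\inf\emptyset=\infty$. The quantity to be computed is
\begin{equation}\label{u}
u(0,x)=\E_x\Big[g(\tau\wedge T,X_{\tau\wedge T})Z_{\tau\wedge T}+\int_0^{\tau\wedge T}Z_sf(s,X_s)ds\Big],\qquad Z_s=e^{-\int_0^sk(r,X_r)dr}.
\end{equation}
We write $u(t,x)$ for the same quantity when the process starts at time $t$.

Let $X^\Delta$ be the Euler scheme on the grid $t_i=i\Delta$, $\Delta=T/m$. The procedure of Gobet and Menozzi \cite{GM10} stops it at
\[
\hat\tau=\inf\{t_i:X^\Delta_{t_i}\notin D^\Delta_{t_i}\},\qquad
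D_t^\Delta=\big\{F(t,\cdot)>c_0\sqrt\Delta\,|\nabla F\sigma|(t,\cdot)\big\},\qquad c_0=-\frac{\zeta(1/2)}{\sqrt{2\pi}} .
\]
With $Z^\Delta_{t_i}=\exp(-\Delta\sum_{j<i}k(t_j,X^\Delta_{t_j}))$, its weak error is
\[
\Err(\Delta,x)=\E_x\Big[g(\hat\tau\wedge T,X^\Delta_{\hat\tau\wedge T})Z^\Delta_{\hat\tau\wedge T}+\Delta\sum_{t_i<\hat\tau\wedge T}Z^\Delta_{t_i}f(t_i,X^\Delta_{t_i})\Big]-u(0,x).
\]

The main theorem of \cite{GM10} states that $\Err(\Delta,x)=o(\sqrt\Delta)$. It assumes uniform ellipticity, data in $\H_{1+\theta}$, a domain of class $\H_2$, and $\nabla F|\nabla F\sigma|\in\mathcal C^{1,2}$. That paper raises two questions. Is the error in fact $O(\Delta)$, as its experiments suggest? Does the bound $o(\sqrt\Delta)$ persist for non-Markovian It\^o processes? We answer both.

\subsection{Contribution of the paper}

\begin{enumerate}
\item If the data and $F$ are in $\H_{1+\theta}$, $0<\theta\le1$, the error is $O(\Delta^{(1+\theta)/2})$, and this is optimal for every $\theta$ (Theorem \ref{rate}). No logarithm is lost at $\theta=1$, where $u$ need not belong to $\H_2$. The hypothesis on $\nabla F|\nabla F\sigma|$ is removed, the domain need only be of class $\H_{1+\theta}$, and $F$ need not be a distance.
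\item For data in $\H_{2+\theta}$ the error is $C_1\Delta+o(\Delta)$, with an explicit $C_1$ (Theorem \ref{dev}). This justifies Romberg extrapolation of the shifted scheme.
\item For It\^o processes with bounded coefficients the conjectured bound is false, even with $\sigma\equiv1$ and whatever constant replaces $c_0$ (Theorem \ref{counter}). It is true under a stability condition which covers path-dependent equations and bounded rough volatilities (Theorem \ref{ito}).
\end{enumerate}
We do not study the law of the overshoot of the scheme. We add to $u$ a boundary layer term which makes it equal to $g$ wherever the scheme can stop, and we estimate the error made by this corrected function in one step.

\subsection{Comparison with results in the literature}

The constant $c_0$ comes from corrected diffusion approximations for random walks; see Siegmund \cite{Sie79}, and Lotov \cite{Lot96} and Keener \cite{Kee13} for further one-dimensional expansions. Broadie, Glasserman and Kou \cite{BGK97} used it to shift a barrier in the Black--Scholes model, and Dia and Lamberton \cite{DL11} treated jump-diffusions. For multidimensional diffusions, $o(\sqrt\Delta)$ is the best proved bound that we know of for the shifted scheme. Bernal and Acebr\'on \cite{BA16} report that order one is often observed, and that conditions for it were not determined in \cite{GM10}. Order one is known for other schemes, such as the half-space Brownian bridge method for killed diffusions with very smooth data \cite{Gob01}. For It\^o processes without a shift, errors of order $\sqrt\Delta$ are obtained in \cite{GM07,BGG17}.

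Higher-order terms have been derived in dimension one by matched asymptotics. Howison and Steinberg \cite{HS07} did this for barrier options, and the idea of a boundary layer built on the harmonic function of the killed Gaussian walk is found in their work. Mannella \cite{Man26} recently obtained, by a partly formal argument, a residual bias $\Delta/4$ for the mean exit time of one-dimensional equations with additive noise. Theorem \ref{dev} and its stationary version prove the presence of this term in every dimension, and give the further terms due to a variable $\sigma$. The interior part of $C_1$ is that of Talay and Tubaro \cite{TT90}. The resampling used in Section \ref{sec:ito} is the decoupling of Geiss and Ylinen \cite{GY21}.

\subsection{Outline of the paper}

Section \ref{sec:main} states the results for diffusions and deduces them from three propositions, which are proved in Section \ref{sec:tech}. Section \ref{sec:stat} treats the stationary case and Section \ref{sec:ito} treats It\^o processes. The Appendix contains the regularity estimate needed at $\theta=1$.

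\subsection{General notation and assumptions}

\subsubsection{Miscellaneous}

We set $h=\sqrt\Delta$, always taken small enough, and $a=\sigma\sigma^*$. Gradients are row vectors, and $L=\frac12a:D^2+b\cdot\nabla$. The positive constants $C,c,\gamma$ may change from line to line and do not depend on $\Delta$ or on the starting point.

The parabolic distance is $\pd((s,y),(t,x))=\max(|s-t|^{1/2},|y-x|)$. The spaces $\H_{l+\theta}$, $l\in\mathbb N$, $\theta\in]0,1]$, are the parabolic H\"older spaces of \cite{Lie96,GM10} on $[0,T]\times\R^d$. Thus $\varphi\in\H_{1+\theta}$ means that $\varphi$ and $\nabla\varphi$ are bounded, that $\nabla\varphi$ is $\theta$-H\"older for $\pd$, and that $\varphi$ is $\frac{1+\theta}2$-H\"older in time.

\subsubsection{Coefficients and time-space domains}

For $\theta\in]0,1]$ we use the following assumption.
\begin{itemize}
\item[$(\mathbf A_\theta)$] The functions $b,\sigma,f,k,g,F$ are in $\H_{1+\theta}$, and the domains $D_t$ lie in a fixed ball. For some $a_0>0$, we have $a\ge a_0I$ everywhere and $|\nabla F|\ge a_0$ on $\{|F|\le a_0\}$.
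\end{itemize}
It is implied by the hypotheses of \cite{GM10}, with $F$ an extension of the signed distance. Put
\[
\nu=|\nabla F\sigma|\vee a_0^{3/2},\qquad \rho=F/\nu,\qquad \delta(t,x)=\min\big(F(t,x),\sqrt{T-t}\big).
\]
Then $\nu=|\nabla F\sigma|$ on $\{|F|\le a_0\}$, and $D_t^\Delta=\{\rho(t,\cdot)>c_0h\}$. We call $\{F=0\}$ the side of $\D$, and $\{T\}\times\partial D_T$ its corner.

\subsubsection{Diffusion processes stopped at the boundary}

Let $\vartheta=\theta$ if $\theta<1$. If $\theta=1$, let $\vartheta$ be any number in $]0,1[$.

\begin{prop}[A priori estimates on $u$]\label{pde}
Assume $(\mathbf A_\theta)$.
\begin{enumerate}
\item[(i)] The function $u$ solves $(\partial_t+L-k)u+f=0$ in $\D$, equals $g$ on the side and at time $T$, and is the restriction to $\bar\D$ of a function in $\H_{1+\vartheta}$.
\item[(ii)] Let $\delta=\delta(t,x)>0$. On $[t,t+c\delta^2]\times B(x,c\delta)$ we have $|D^2u|\le C\delta^{\vartheta-1}$, and $\nabla u$, $D^2u$ are Lipschitz for $\pd$ with constants $C\delta^{\vartheta-1}$, $C\delta^{\vartheta-2}$.
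\item[(iii)] If $\theta<1$ and the six functions in $(\mathbf A_\theta)$ are in $\H_{2+\theta}$, then $u$ is of class $\H_{2+\theta}$ on $\bar\D$ away from the corner, and locally of class $\H_{4+\theta}$ on $\{\delta>0\}$.
\end{enumerate}
\end{prop}

\begin{proof}
For (i) see \cite[Section 1.5]{GM10} and \cite[Chapters IV--VI]{Lie96}. For (ii), subtract from $u$ its affine Taylor polynomial at $(t,x)$. By (i) the difference is $O(\delta^{1+\vartheta})$ on a cylinder of size $c\delta$. Rescale this cylinder to unit size and apply the interior $\H_{3+\vartheta}$ Schauder estimate. Part (iii) consists of the local boundary and interior Schauder estimates \cite[Chapter IV]{Lie96}.
\end{proof}

We write $v=u-g$ on $\bar\D$ and $v=0$ elsewhere. By (i), $|v|\le C\rho$ on $\bar\D$.

\section{Main results}\label{sec:main}

\subsection{Controls concerning the boundary layer}

Let $(S_n)$ be a random walk with standard normal steps, started at $r$. Let $P\omega(r)=\E_r\omega(S_1)$ and $J=\inf\{n\ge0:S_n\le c_0\}$. Define
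\[
\chi(r)=-\E_r[S_J],\qquad V(r)=r+\chi(r),\qquad U=PV .
\]
Then $V=0$ on $]-\infty,c_0]$, while $V=U$ and $\chi=P\chi$ on $]c_0,\infty[$. Note that $V$ jumps at $c_0$.

We call $\omega:\R\to\R$ a \emph{profile} if it is affine on $]-\infty,c_0]$, and $\mathcal C^1$ on $]c_0,\infty[$ with $|\omega(r)|+|\omega'(r)|\le Ce^{-\gamma r}$ there. For such a function we set
\[
\langle\omega\rangle=2\int_{c_0}^\infty V(r)\omega(r)dr .
\]
The choice of $c_0$ is exactly what makes $\chi$ a profile (Lemma \ref{renewal}).

Let $\kappa(r)=\chi(r)/r$ for $r>c_0$ and $\kappa(r)=-1$ otherwise. The corrected solution is
\[
w=g+v\,\big(1+\kappa(\rho/h)\big).
\]
It equals $g$ outside $D_t^\Delta$ and at time $T$. For a grid time $t<T$ and $x\in D_t^\Delta$, put
\[
\mathcal E\varphi(t,x)=e^{-k(t,x)\Delta}\,\E[\varphi(t+\Delta,X^\Delta_{t+\Delta})\mid X_t^\Delta=x]-\varphi(t,x),\qquad e^\Delta=\mathcal Ew+\Delta f .
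\]
We write $\ssum$ for a sum over $\{i:t_i<\hat\tau\wedge T\}$. An index $i$ means evaluation at $(t_i,X^\Delta_{t_i})$, and $r_i=\rho_i/h$. Telescoping gives, for $x\in D_0^\Delta$,
\begin{equation}\label{tel}
\Err(\Delta,x)=(w-u)(0,x)+\E_x\ssum Z^\Delta_{t_i}e^\Delta_i .
\end{equation}

\begin{prop}[Time spent near the boundary]\label{occ}
Assume $(\mathbf A_\theta)$. For $R\ge h$ we have $\E_x\ssum\Delta\1_{F_i\le R}\le CR^2$. Consequently, for $A\ge0$ and $\varepsilon>0$,
\begin{equation}\label{sums}
\E_x\ssum e^{-\gamma r_i}\1_{r_i\ge A}\le Ce^{-\gamma A/2},\qquad
\E_x\ssum\Delta\,\delta_i^{\vartheta-2}\1_{\delta_i\le\varepsilon}\le C\varepsilon^\vartheta .
\end{equation}
\end{prop}

\begin{prop}[One-step error]\label{step}
Assume $(\mathbf A_\theta)$ and let $r=\rho(t,x)/h>c_0$. If $t\le T-2\Delta$, then
\[
|e^\Delta(t,x)|\le Ch^{1+\theta}\big(e^{-\gamma r}+\Delta\,\delta(t,x)^{\vartheta-2}\big).
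\]
If $t=T-\Delta$, then $|e^\Delta(t,x)|\le Ch^{1+\theta}$.
\end{prop}

For smoother data we need the conormal vector $\n=a\nabla F^*/\nu$ and the functions
\[
\tilde f=f+(\partial_t+L-k)g,\qquad \lambda=\partial_\n(u-g),\qquad
\alpha=\frac{\nabla F(\partial_\n a)\nabla F^*}{2\nu^2},\qquad q=\frac{\n^*D^2F\,\n}{\nu}.
\]
Here $\partial_\n\varphi=\nabla\varphi\,\n$. For data in $\H_{2+\theta}$ these functions are continuous on $\bar\D$.

\begin{prop}[Limits in the boundary layer]\label{layer}
Assume $(\mathbf A_\theta)$.
\begin{enumerate}
\item[(i)] For $x\in D_0$, a profile $\omega$ and $\varphi$ continuous on $\bar\D$,
\[
\E_x\ssum Z^\Delta_{t_i}\varphi_i\,\omega(r_i)\underset{\Delta\to0}\longrightarrow\langle\omega\rangle\,\E_x[\1_{\tau<T}Z_\tau\varphi(\tau,X_\tau)].
\]
\item[(ii)] Under the assumptions of Proposition \ref{pde}(iii), for all $A,\varepsilon>0$ we have $e^\Delta/\Delta=\mathcal B+o(1)$ uniformly on $\{c_0<r\le A,\ t\le T-\varepsilon\}$, where $r=\rho/h$ and
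\[
\mathcal B=\tilde f\,(1-U'(r))-\lambda(q+\alpha)\,rU''(r)-\lambda\big(\tfrac q2+\alpha\big)U'''(r).
\]
\item[(iii)] The functions $1-U'$, $rU''$ and $U'''$ agree with profiles on $]c_0,\infty[$, and
\[
\langle1-U'\rangle=\tfrac14,\qquad\langle rU''\rangle=\tfrac12(1+c_0^2),\qquad\langle U'''\rangle=-1 .
\]
\end{enumerate}
\end{prop}

\subsection{Boundary correction and error expansion}

\begin{thm}[Sharp rate]\label{rate}
Assume $(\mathbf A_\theta)$ with $0<\theta\le1$. Uniformly in $x\in D_0^\Delta$,
\[
\Big|\Err(\Delta,x)-\sqrt\Delta\;\frac{u-g}{\rho}(0,x)\,\chi\Big(\frac{\rho(0,x)}{\sqrt\Delta}\Big)\Big|\le C\Delta^{\frac{1+\theta}2}.
\]
In particular
\[
\Err(\Delta,x)=O\big(\Delta^{\frac{1+\theta}2}\big)
\]
uniformly on compact subsets of $D_0$. For every $\theta\in]0,1]$ there are data satisfying $(\mathbf A_\theta)$, with smooth coefficients and a smooth domain, for which $\Err(\Delta,x)\ge c\Delta^{(1+\theta)/2}$.
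\end{thm}

Let $\mathcal A^{t,x}$ be the operator $\partial_t+L-k$ with its coefficients frozen at $(t,x)$, and let $\Psi(t,x)=\frac12[(\mathcal A^{t,x})^2u](t,x)$.

\begin{thm}[Expansion at order one]\label{dev}
Assume $(\mathbf A_\theta)$ and $b,\sigma,f,k,g,F\in\H_{2+\theta}$ for some $\theta\in]0,1[$. For $x\in D_0$ we have $\Err(\Delta,x)=C_1\Delta+o(\Delta)$, where
\begin{align*}
C_1&=\E_x\int_0^{\tau\wedge T}Z_s\Psi(s,X_s)ds+\E_x\big[\1_{\tau<T}Z_\tau B(\tau,X_\tau)\big],\\
B&=\tfrac14\tilde f+\tfrac12\lambda\big((1-c_0^2)\alpha-c_0^2q\big).
\end{align*}
The first integral converges absolutely.
\end{thm}

\subsection{Proof of Theorems \ref{rate} and \ref{dev}}

\subsubsection{Boundary correction}

The term subtracted in Theorem \ref{rate} is $(w-u)(0,x)$, which is $O(he^{-\gamma\rho(0,x)/h})$. Since $Z^\Delta$ is bounded, Proposition \ref{step} and \eqref{sums} show that the sum in \eqref{tel} is $O(h^{1+\theta})$. This proves the upper bounds.

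For the lower bound take $X=W$, $x=0$, $D_t=]-1,1[$ and $f=k=0$. Let $F$ be smooth, with $F(y)=1-|y|$ near $\pm1$, and let $g=(T-t)|F|^{1+\theta}$. Then $u=0$. By the form of the Gaussian density and \eqref{sums}, for small $\varepsilon$,
\[
\P\big(\hat\tau\le T,\ |F(W_{\hat\tau})|\le\varepsilon h\big)\le C\varepsilon\,\E\ssum e^{-\gamma r_i}\le C\varepsilon .
\]
On the other hand $\P(\hat\tau\le T/2)\ge c$. Fixing $\varepsilon$ small enough, we get $\Err\ge\frac T2(\varepsilon h)^{1+\theta}\frac c2$.\qed

\subsubsection{Error expansion}

We first record that, in probability,
\begin{equation}\label{conv}
\sup_{t\le T}|X_t^\Delta-X_t|\to0,\qquad\hat\tau\wedge T\to\tau\wedge T,\qquad\1_{\hat\tau\le T}\to\1_{\tau<T}.
\end{equation}
The first limit is classical. The other two follow from it, because $F(T,X_T)\ne0$ a.s.\ and because $F(s,X_s)$ takes negative values immediately after $\tau$ on $\{\tau<T\}$. The last fact is given by Blumenthal's law: from a point $(t,y)$ of the side, $\P(F(t+s,X_{t+s})<0)\to1/2$ as $s\to0$.

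The data satisfy $(\mathbf A_1)$, so we may use Proposition \ref{step} with exponents $1$ and $\vartheta=1/2$. On compact subsets of $\{\delta>0\}$, $w-u$ is exponentially small, and two applications of It\^o's formula give $e^\Delta=\Delta^2(\Psi+o(1))$ uniformly. Comparison with Proposition \ref{step} shows that $|\Psi|\le C\delta^{-3/2}$.

Let $\Psi_\varepsilon$ be $\Psi$ times a continuous cutoff equal to $1$ on $\{\delta\ge\varepsilon\}$ and to $0$ on $\{\delta\le\varepsilon/2\}$. We claim that
\begin{equation}\label{claim}
\lim_{\varepsilon\to0}\limsup_{\Delta\to0}\E_x\ssum\big|e^\Delta/\Delta-\mathcal B-\Delta\Psi_\varepsilon\big|_i=0 .
\end{equation}
There are four kinds of terms.
\begin{itemize}
\item If $\delta_i\ge\varepsilon$, the term is $o(\Delta)$ uniformly.
\item If $r_i\le1/\varepsilon$ and $t_i\le T-\varepsilon^2$, it is $o(1)$ by Proposition \ref{layer}(ii). The expected number of such terms is bounded in $\Delta$, by Proposition \ref{occ}.
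\item Every other term with $t_i\le T-2\Delta$ is at most
\[
C\big(e^{-\gamma r_i}\1_{r_i>1/\varepsilon}+e^{-\gamma r_i}\1_{t_i>T-\varepsilon^2}+\Delta\delta_i^{-3/2}\1_{\delta_i<\varepsilon}\big).
\]
By \eqref{sums} and Proposition \ref{layer}(i), the upper limit of the expected sum of these terms is at most $C(e^{-\gamma/2\varepsilon}+\P_x(T-2\varepsilon^2\le\tau<T)+\sqrt\varepsilon)$.
\item The term $t_i=T-\Delta$ is bounded. It is $o(1)$ on $\{F_i\ge\varepsilon\}$, where $u$ is of class $\H_{2+\theta}$ up to time $T$. In the limit it contributes at most $C\P_x(0\le F(T,X_T)\le\varepsilon)$.
\end{itemize}
This proves \eqref{claim}.

By Proposition \ref{layer}(i) and (iii), $\E_x\ssum Z^\Delta_{t_i}\mathcal B_i$ tends to the boundary term of $C_1$, since
\[
\tfrac14\tilde f-\tfrac12(1+c_0^2)\lambda(q+\alpha)+\lambda\big(\tfrac q2+\alpha\big)=B .
\]
By \eqref{conv}, $\E_x\ssum\Delta Z^\Delta_{t_i}\Psi_{\varepsilon,i}$ tends to $\E_x\int_0^{\tau\wedge T}Z_s\Psi_\varepsilon(s,X_s)ds$. Fatou's lemma and \eqref{sums} show that $\E_x\int_0^{\tau\wedge T}\delta(s,X_s)^{-3/2}ds<\infty$. We may therefore let $\varepsilon\to0$, and \eqref{tel} concludes the proof.\qed

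\section{Technical results concerning the boundary layer}\label{sec:tech}

Fix a grid time $t<T$ and $x\in D_t^\Delta$. A superscript $\circ$ denotes a value at $(t,x)$, and $\varrho$ is the parabolic distance from $(s,y)$ to $(t,x)$. Set
\begin{gather*}
R=\rho^\circ=rh,\qquad \xi_s=x+b^\circ(s-t)+\sigma^\circ(W_s-W_t),\qquad G=(W_{t+\Delta}-W_t)/h,\\
\xi=\xi_{t+\Delta},\qquad r'=\rho(t+\Delta,\xi)/h,\qquad \Xi=r+|G|,\qquad \bar\rho(y)=R+\nabla F^\circ(y-x)/\nu^\circ .
\end{gather*}
Let $R_0$ be a small constant. If $R\le R_0$, put $G_1=\nabla F^\circ\sigma^\circ G/\nu^\circ$, which is standard normal. Otherwise let $G_1$ be the first coordinate of $G$. Since $F\in\H_{1+\theta}$ and $1/\nu$ is bounded and $\theta$-H\"older,
\begin{equation}\label{lin}
|\rho(s,y)-\bar\rho(y)|\le C(R+\varrho)^{1+\theta}.
\end{equation}
We use three lemmas, which are proved in Section \ref{sec:lem}.

\begin{lem}[Renewal estimates]\label{renewal}
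The function $\chi$ is a profile, and $U(c_0)=1/\sqrt2$. If $\omega$ is a profile and $\Omega(r)=\E_r\sum_{n<J}\omega(S_n)$, then $\Omega-\langle\omega\rangle$ is a profile. Finally, $\E_r[S_J^2]\to1/4$ as $r\to\infty$.
\end{lem}

\begin{lem}[Freezing in a profile]\label{freeze}
For every profile $\omega$, $p\ge0$ and $\gamma_0>0$, there are $C,\gamma>0$ such that
\[
\E[\Xi^pe^{-\gamma_0(r')^+}]\le Ce^{-\gamma r},\qquad
\E\big[\Xi^p|\omega(r')-\omega(r+G_1)|\big]\le Ch^\theta e^{-\gamma r}.
\]
\end{lem}

\begin{lem}[Boundary behaviour of $v$]\label{struct}
There is an affine function $\ell$, equal to $0$ if $R>R_0$, such that
\[
|\ell(x)|\le C,\qquad|\nabla\ell|\le CR^{-1/2},\qquad\nabla\ell\,a^\circ(\nabla F^\circ)^*=0,
\]
and such that, for all $(s,y)\in\bar\D$ with $s\ge t$,
\[
|v(s,y)-\ell(y)\bar\rho(y)|\le CR^{1+\theta}(1+\varrho/R)^3 .
\]
\end{lem}

For $\theta=1$ the slope of $\ell$ may be unbounded as $R\to0$. The orthogonality relation makes this harmless.

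\subsection{Proof of Proposition \ref{occ}}

If $R\ge R_0$, the bound is trivial because the sum is at most $T$. Otherwise let $n=\lceil R^2/\Delta\rceil$. Suppose that $0<F_i\le R$ and $t_{i+n}\le T$. Taylor's formula gives
\[
F_{i+n}=F_i+(\nabla F\sigma)_i(W_{t_{i+n}}-W_{t_i})+\epsilon,\qquad\E[\epsilon^2\mid\F_{t_i}]\le CR^{2+2\theta}.
\]
The Gaussian term is below $-2R$ with probability at least $c$, and $|\epsilon|>R$ with probability at most $CR^{2\theta}$. Hence $\P(F_{i+n}\le0\mid\F_{t_i})\ge c/2$ if $R_0$ is small.

So after each visit to $\{F\le R\}$, the time $\hat\tau\wedge T$ occurs within $n$ steps with conditional probability at least $c/2$. The visits are thus covered by a number of blocks of $n$ steps which is dominated by a geometric variable. Their expected number is at most $2n/c$.

To obtain \eqref{sums}, sum this bound over unit shells in $r$ and over dyadic shells in $F\ge ch$. For the second inequality, use also $\sum_{0<T-t_i\le\varepsilon^2}\Delta(T-t_i)^{\vartheta/2-1}\le C\varepsilon^\vartheta$.\qed

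\subsection{Proof of Proposition \ref{step}}

Suppose first that $t=T-\Delta$. Taylor's formula gives $|\mathcal Eg|\le Ch^{1+\theta}$. Combined with optional stopping in \eqref{u}, it also gives $|v(t,x)|\le Ch^{1+\theta}$. Since $w(T,\cdot)=g(T,\cdot)$ and $\kappa$ is bounded, the claim follows. From now on $t\le T-2\Delta$, so that $\delta:=\delta^\circ\ge ch$.

\medskip\noindent\textbf{Step 1: decomposition.}
Let $\bar v=v$ on $\bar\D$ and $\bar v=\ell\bar\rho$ elsewhere, and let $\bar u=g+\bar v$. Since $\kappa(\rho/h)=-1$ outside $\D$ for times in $]0,T[$, we have $w=\bar u+\bar v\,\kappa(\rho/h)$. Hence
\[
e^\Delta=\mathcal E\big(\bar v\,\kappa(\rho/h)\big)+\big(\mathcal E\bar u+\Delta f^\circ\big).
\]

\noindent\textbf{Step 2: the corrector.}
Write
\[
\bar v\,\kappa(\rho/h)=h\,\ell\,\chi(\rho/h)+(\bar v-\ell\rho)\,\kappa(\rho/h).
\]
By Lemma \ref{struct} and \eqref{lin}, at both $(t,x)$ and $(t+\Delta,\xi)$ we have $|\ell|\le C\Xi$ and $|\bar v-\ell\rho|\le Ch^{1+\theta}\Xi^3$. Also $|\kappa(z)|\le Ce^{-\gamma z^+}$. By Lemma \ref{freeze}, the second term contributes $O(h^{1+\theta}e^{-\gamma r})$.

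In the first term, $e^{-k^\circ\Delta}\ell(\xi)=\ell(x+h\sigma^\circ G)+O(h^{3/2}\Xi)$. Using Lemma \ref{freeze} again,
\[
\mathcal E\big(\bar v\,\kappa(\rho/h)\big)=h\,\E\big[\ell(x+h\sigma^\circ G)\chi(r+G_1)\big]-h\,\ell(x)\chi(r)+O(h^{1+\theta}e^{-\gamma r}).
\]
By the orthogonality in Lemma \ref{struct}, $\ell(x+h\sigma^\circ G)$ is independent of $G_1$. Since $P\chi(r)=\chi(r)$, the two main terms cancel.

\medskip\noindent\textbf{Step 3: a martingale approximation.}
Let $M_s=e^{-k^\circ(s-t)}\bar u(s,\xi_s)+(s-t)f^\circ$, so that $\mathcal E\bar u+\Delta f^\circ=\E[M_{t+\Delta}-M_t]$. The quadratic polynomial
\[
\Pi(y)=g^\circ+\nabla g^\circ(y-x)+\ell(y)\bar\rho(y)
\]
satisfies $a^\circ:D^2\Pi=0$. Thus $\Pi_s=\Pi(x+\sigma^\circ(W_s-W_t))$ is a martingale.

Put $\Xi_*=r+\sup_{t\le s\le t+\Delta}|W_s-W_t|/h$. Lemma \ref{struct} and Taylor's formula for $g$ give $|M_s-\Pi_s|\le Ch^{1+\theta}\Xi_*^3$ on $[t,t+\Delta]$. For every stopping time $\zeta$ with values in $[t,t+\Delta]$, it follows that
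\begin{equation}\label{tail}
|\E[M_{t+\Delta}-M_\zeta]|\le Ch^{1+\theta}\,\E[\Xi_*^3\1_{\zeta<t+\Delta}].
\end{equation}
If $r\le K$, for a constant $K$ chosen below, the choice $\zeta=t$ completes the proof.

\medskip\noindent\textbf{Step 4: the interior error.}
Let $r>K$, and let $\zeta$ be the first time at which $|W_s-W_t|=c_1R$, capped at $t+\Delta$. For $c_1$ small and $K$ large, $(s,\xi_s)$ stays until $\zeta$ in a cylinder $[t,t+\Delta]\times B(x,cR)$ on which $\delta(\cdot)\ge\delta/2$. The bounds of Proposition \ref{pde}(ii) hold on this cylinder, by chaining. Moreover $\P(\zeta<t+\Delta)\le Ce^{-cr^2}$, so the right side of \eqref{tail} is $O(h^{1+\theta}e^{-\gamma r})$.

By It\^o's formula and the equation for $u$, the drift of $M$ on $[t,\zeta]$ is
\[
e^{-k^\circ(s-t)}\Big\{\tfrac12(a^\circ-a):D^2u+\nabla u\,(b^\circ-b)-(k^\circ-k)u-f\Big\}(s,\xi_s)+f^\circ .
\]
Expand $a,b,k,f$ to first order at $(t,x)$, and replace $u,\nabla u,D^2u$ by their values at $(t,x)$. By Proposition \ref{pde}(ii) the drift equals
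\[
z\cdot(W_s-W_t)+O\big(h^{1+\theta}\delta^{\vartheta-2}(1+|W_s-W_t|^2/\Delta)\big),
\]
where $z$ is deterministic and $|z|\le C\delta^{\vartheta-1}\le C/h$. The remainder contributes $O(h^{1+\theta}\Delta\delta^{\vartheta-2})$. The linear term has mean zero over $[t,t+\Delta]$, so
\[
\Big|\E\int_t^\zeta z\cdot(W_s-W_t)ds\Big|=\Big|\E\int_\zeta^{t+\Delta}z\cdot(W_s-W_t)ds\Big|\le Ch^2e^{-cr^2}.
\]
This completes the proof.\qed

\subsection{Proof of Proposition \ref{layer}}

\noindent\textbf{Part (i).}
By \eqref{sums} and density we may assume that $\varphi$ is bounded and Lipschitz on $[0,T]\times\R^d$. The profile $\tilde\Omega=\Omega-\langle\omega\rangle$ equals $-\langle\omega\rangle$ on $]-\infty,c_0]$ and satisfies $P\tilde\Omega=\tilde\Omega-\omega$ on $]c_0,\infty[$. Lemma \ref{freeze} gives
\[
\mathcal E\big(\varphi\,\tilde\Omega(\rho/h)\big)=-\varphi^\circ\omega(r)+O(h^\theta e^{-\gamma r}).
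\]
Telescoping and using \eqref{sums}, we get
\[
\E_x\ssum Z^\Delta_{t_i}\varphi_i\omega(r_i)=\langle\omega\rangle\,\E_x[\1_{\hat\tau\le T}Z^\Delta_{\hat\tau}\varphi(\hat\tau,X^\Delta_{\hat\tau})]+\varphi_0\tilde\Omega(r_0)-\E_x[\1_{\hat\tau>T}Z^\Delta_T\varphi_m\tilde\Omega(r_m)]+O(h^\theta).
\]
The second and third terms tend to $0$, since $F(0,x)>0$ and $F(T,X_T)\neq0$ a.s. We conclude by \eqref{conv}.

\medskip\noindent\textbf{Part (ii).}
Near the side and for times up to $T-\varepsilon/2$, the quotient $\Lambda=v/\rho$ is of class $\H_{1+\theta}$. Indeed, in coordinates that flatten the side, $v/F$ is an average of a first derivative of $v$. We extend $\Lambda$ across the side in the same class. On the side $\Lambda=\lambda$, and near it $w=g+h\Lambda V(\rho/h)$.

We may restrict to $|G|\le h^{-\theta/10}$, since the complement has probability smaller than any power of $h$. All coefficients below are taken at $(t,x)$. Taylor's formula gives $r'=r+G_1+h\pi(G)+o(h)$, where
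\[
\nu\,\pi(G)=(\partial_t+L)F+\tfrac12\big((\sigma G)^*D^2F\,\sigma G-a:D^2F\big)-(r+G_1)\nabla\nu\,\sigma G .
\]
We have $\E[\sigma G\mid G_1]=\n G_1$. Differentiating $\nu^2=\nabla Fa\nabla F^*$ gives $\partial_\n\nu/\nu=q+\alpha$. With $\mu=(\partial_t+L)F/\nu-q-\alpha$, it follows that
\[
\bar\pi(G_1):=\E[\pi(G)\mid G_1]=\mu-(q+\alpha)\,rG_1-\big(\tfrac q2+\alpha\big)(G_1^2-1).
\]

Let $p$ be the standard normal density and $V'$ the distributional derivative of $V$. Then
\[
\E V(r')=U(r)+h\int V'(dy)\,p(y-r)\,\bar\pi(y-r)+o(h).
\]
To see this, write $V$ as a Lipschitz, piecewise $\mathcal C^1$ function plus a multiple of $\1_{]c_0,\infty[}$. The first part is handled by dominated convergence. For the second, condition on the component $G'$ of $G$ orthogonal to $G_1$. The threshold $c_0-r$ for $G_1$ is then displaced by $-h\pi(c_0-r,G')+o(h)$.

The integrals of $1$, $y-r$ and $(y-r)^2-1$ against $p(y-r)V'(dy)$ are $U'(r)$, $U''(r)$ and $U'''(r)$. In addition, $\Lambda(t+\Delta,\xi)=\Lambda+h\nabla\Lambda\,\sigma G+o(h)$ and $\E[\sigma G\,V(r+G_1)]=\n U'(r)$. Since $U(r)=V(r)$, we obtain
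\[
e^\Delta/\Delta=\tilde f+(\partial_\n\Lambda+\lambda\mu)U'(r)-\lambda(q+\alpha)rU''(r)-\lambda\big(\tfrac q2+\alpha\big)U'''(r)+o(1).
\]
Finally $v=(\Lambda/\nu)F$. On the side, the equation for $v$ therefore reads
\[
-\tilde f=(\partial_t+L)v=\frac\lambda\nu(\partial_t+L)F+\nu\,\partial_\n(\Lambda/\nu)=\partial_\n\Lambda+\lambda\mu .
\]
As $x$ is within $O(h)$ of the side, (ii) follows.

\medskip\noindent\textbf{Part (iii).}
The decay follows from $U(r)=r+P\chi(r)$. We use the Gaussian identities
\[
P(r\omega)=rP\omega+(P\omega)',\qquad P(r^2\omega)=r^2P\omega+2r(P\omega)'+(P\omega)''+P\omega .
\]

The function $r\chi(r)+\E_r[S_J^2]$ is bounded and vanishes on $]-\infty,c_0]$. Since $r\chi=rV-r^2$, its image under $I-P$ is $1-U'$ on $]c_0,\infty[$. By optional stopping it is the function $\Omega$ associated with $1-U'$. Letting $r\to\infty$, Lemma \ref{renewal} gives $\langle1-U'\rangle=1/4$.

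Next let $\omega$ be a distribution supported in $[c_0,\infty[$ and decaying exponentially. By symmetry of $P$, we have $\int VP\omega=\int U\omega$. Recall that $V=U\1_{]c_0,\infty[}$.

For $\omega=V'''$ we have $P\omega=U'''$, so the singular part of $\omega$ at $c_0$ must annihilate $U$. This means $(2UU''-U'^2)(c_0)=0$. Hence
\[
\langle U'''\rangle=\big[2UU''-U'^2\big]_{c_0}^\infty=-1 .
\]
For $\omega=r^2V'-rV$ we have $P\omega=r^2U'-rU+2rU''+U'''$. The identity becomes
\[
\int V\,(2rU''+U''')=c_0^2U(c_0)^2=c_0^2/2 .
\]
Thus $\langle2rU''+U'''\rangle=c_0^2$, which gives the remaining value.\qed

\subsection{Proof of Lemmas \ref{renewal}, \ref{freeze} and \ref{struct}}\label{sec:lem}

\noindent\textit{Proof of Lemma \ref{renewal}.}
Let $H$ be the first ladder height of the walk and $\mathcal U$ its renewal measure, including the unit mass at $0$. The variable $H$ has a density and Gaussian tails. It is known that $\E H=1/\sqrt2$ and $\E H^2/(2\E H)=c_0$ \cite{Sie79}. The exponential form of the key renewal theorem \cite[Section VII.2]{Asm03} states that, if $|\varphi(y)|\le Ce^{-\gamma y}$ on $\R_+$, then
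\[
\int_{[0,z[}\varphi(z-y)\,\mathcal U(dy)=\frac1{\E H}\int_0^\infty\varphi+O(e^{-\gamma'z})\qquad\text{for some }\gamma'>0 .
\]

Let $z=r-c_0>0$. The mean overshoot $\chi(r)+c_0$ is the left side with $\varphi(y)=\E(H-y)^+$. Hence $\chi$ decays exponentially. Wald's identity gives $V(r)=\E H\cdot\mathcal U([0,z[)$, so $U(c_0)=V(c_0+)=1/\sqrt2$.

Splitting the path $(S_0,\dots,S_n)$ at its minimum and using duality \cite[Chapter XII]{Fel71}, we get
\[
\Omega(r)=\int_{[0,z[}\mathcal U(dy)\int_{[0,\infty[}\mathcal U(dy')\,\omega(r-y+y').
\]
This converges exponentially fast to $(\E H)^{-1}\int_0^\infty\omega(c_0+z)\,\mathcal U([0,z[)dz=\langle\omega\rangle$. The derivatives are controlled through $\chi=P\chi$ and $\Omega=\omega+P\Omega$ on $]c_0,\infty[$.

By the same theorem, $\E_r[S_J^2]$ tends to the variance of a variable $\Upsilon$ with density $\P(H>y)/\E H$, whose mean is $c_0$. The Wiener--Hopf factorisation reads $|1-\E e^{isH}|^2=1-e^{-s^2/2}$. Therefore
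\[
|\E e^{is\Upsilon}|^2=2(1-e^{-s^2/2})/s^2=1-s^2/4+O(s^4),
\]
and the variance is $1/4$.\qed

\medskip\noindent\textit{Proof of Lemma \ref{freeze}.}
Put $r''=r+G_1$. Since $F$ is Lipschitz for $\pd$ and $\rho\asymp F$, we have $\min(r',r'')^+\ge cr-C(1+|G|)$. This gives the first bound. It also gives the second one if $R>R_0$, because then $e^{-\gamma r}\le Che^{-\gamma r/2}$.

Let $R\le R_0$. By \eqref{lin}, $|r'-r''|\le Ch^\theta\Xi^2$. As $\omega$ is a profile,
\[
|\omega(r')-\omega(r'')|\le Ce^{-\gamma r+C|G|}\big(h^\theta\Xi^2+\1_{|r''-c_0|\le Ch^\theta\Xi^2}\big).
\]
For every interval $I$ we have $\E[e^{|G|^2/4}\1_{G_1\in I}]\le C|I|$. Hence the event $\{n\le|G|<n+1,\ |r''-c_0|\le Ch^\theta\Xi^2\}$ has probability at most $Ch^\theta(r+n+1)^2e^{-n^2/4}$. It remains to sum over $n$ and decrease $\gamma$.\qed

\medskip\noindent\textit{Proof of Lemma \ref{struct}.}
If $R>R_0$, the claim holds because $v$ is bounded. Let $R\le R_0$ and $\theta<1$. Following $-\nabla F$ from $x$, we find $x_0\in\partial D_t$ with $|x-x_0|\le CR$. Since $v(t,\cdot)$ vanishes on $\partial D_t$, we have $\nabla v(t,x_0)=l\,\nabla F(t,x_0)$ with $|l|\le C$. The $\H_{1+\theta}$ function $v-lF$ and its gradient vanish at $(t,x_0)$, so $|v-lF|\le C(R+\varrho)^{1+\theta}$. Also $F=\nu^\circ\bar\rho+O(\varrho^{1+\theta})$. The constant function $\ell=l\nu^\circ$ has the required properties. The case $\theta=1$ is treated in the Appendix.\qed

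\section{Extension to the stationary case}\label{sec:stat}

Suppose that the data and the domain $D$ do not depend on time, that $k\ge0$, and that $T=\infty$.

\begin{thm}[Stationary problem]\label{stat}
Theorems \ref{rate} and \ref{dev} remain true in this setting.
\end{thm}

\begin{proof}
Take $\delta=F$. Proposition \ref{pde} is replaced by its elliptic form \cite[Chapter 6 and Theorem 8.34]{GT98}. We have $Z^\Delta\le1$. Every moment of $\hat\tau$ is bounded uniformly in $x$ and in small $\Delta$, by \cite[Theorem 4.2]{GMa05} applied to a ball containing $D$.

This moment bound replaces the finiteness of $T$ in \eqref{tel}, in the case $R\ge R_0$ of Proposition \ref{occ}, and in the limits taken with \eqref{conv}. The one-step estimates are local and do not change. The terms attached to time $T$ disappear. For the lower bound, take $g=|F|^{1+\theta}$.
\end{proof}

For example, let $X$ be Brownian motion in a smooth bounded domain of $\R^d$, with $F$ the signed distance, $f=1$ and $g=k=0$. Then $\Psi=0$ and $\alpha=q=0$ on $\partial D$. Whatever the dimension and the curvature of the boundary,
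\[
\E_x[\hat\tau]=\E_x[\tau]+\Delta/4+o(\Delta).
\]

\section{Extension to It\^o processes}\label{sec:ito}

\subsection{Framework}

Let $X_t=x+\int_0^tb_sds+\int_0^t\sigma_sdW_s$, where $b$ and $\sigma$ are bounded progressively measurable functionals of $W$. Let $F,g\in\H_{2+\theta}$ and $f,k\in\H_{1+\theta}$. Put $Y_t=F(t,X_t)$ and $\nu_t=|\nabla F(t,X_t)\sigma_t|$. We assume that $Y_0>0$ and that $\nu_t\ge a_0$ whenever $|Y_t|\le a_0$. Ellipticity is not required.

As in \cite{GM07}, the process itself is sampled on the grid. Following the conclusion of \cite{GM10}, it is stopped at
\[
\hat\tau=\inf\{t_i:Y_{t_i}\le c_0h\nu_{t_i}\}.
\]
The error $\Err(\Delta)$ is defined as before, with $X$ in place of $X^\Delta$. The conjecture of \cite{GM10} is that it is $o(\sqrt\Delta)$.

Given $s<s'$, let $W'$ be obtained from $W$ by replacing its increments on $[s,s']$ by independent ones. A prime on a process denotes the same functional of $W'$. We introduce the following condition.
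\begin{itemize}
\item[$(\mathbf S)$] There is $\beta>0$ such that, for every $p\ge1$, all $s<s'$ and all $t$,
\[
\|\sigma_{s'}-\sigma_s\|_p+\|b_t-b'_t\|_p+\|\sigma_t-\sigma'_t\|_p\le C_p(s'-s)^\beta .
\]
\end{itemize}
By the Burkholder--Davis--Gundy (BDG) and Gronwall inequalities, $(\mathbf S)$ holds for bounded coefficients that are H\"older in time and Lipschitz in the stopped path of $X$ for the supremum norm. It also holds for bounded H\"older functions of $\int_0^t(t-s)^{H-1/2}dW_s$, for any $H\in]0,1[$.

\subsection{Results}

\begin{thm}[A counterexample]\label{counter}
Let $D=]-1,1[$, $x=0$, $\sigma\equiv1$ and $b_t=(t-\tau)^+\wedge T$, where $\tau$ is the exit time of $W$ from $D$. Let $f=k=0$, and let $g$ be smooth and bounded with $g(t,y)=y$ for $|y|\le2$. Then
\[
\liminf_{\Delta\to0}\Err(\Delta)/\sqrt\Delta>0 .
\]
The same holds if $c_0$ is replaced by any constant $c_*\ge0$.
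\end{thm}

\begin{thm}[Boundary correction for It\^o processes]\label{ito}
Under $(\mathbf S)$ there is $\eta>0$ such that $\Err(\Delta)=O(\Delta^{1/2+\eta})$.
\end{thm}

In Theorem \ref{counter}, estimate \eqref{surv} below gives $\E|\tau\wedge T-\tau'\wedge T|\le C\sqrt{s'-s}$. So that example satisfies the inequality in $(\mathbf S)$ for each $p$, with $\beta=1/(2p)$. The requirement that $\beta$ be independent of $p$ cannot therefore be dropped.

\subsection{Proofs}

\noindent\textit{Proof of Theorem \ref{counter}.}
Here $F(y)=1-|y|$ near $\pm1$. Since $X=W$ until $\tau$, this time is also the exit time of $X$, and $\E X_{\tau\wedge T}=0$. Up to an exponentially small term,
\[
\Err(\Delta)=\E X_{\hat\tau\wedge T}=\E\int_0^{\hat\tau\wedge T}b_sds\ge\frac{T^2}8\,\P(\tau\le T/2,\ \hat\tau\ge T).
\]
We show that the last probability is at least $ch$.

Let $S$ be the first time at which $|W|=1-(c_*+1)h$, and $t_j$ the first grid time after $S$. Then $\P(S\le T/4,\ W_S>0)\ge c$. Given $\F_S$, by Brownian scaling, the three events
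\[
|W_{t_j}-W_S|\le h/2,\qquad\max_{[t_j,t_{j+1}]}(W-W_{t_j})\ge(c_*+2)h,\qquad W_{t_{j+1}}-W_{t_j}\in[-2h,-h]
\]
occur together with probability at least $c$. The drift moves $X$ by $O(\Delta)$ during this time. When all these events occur, $\tau\le t_{j+1}\le T/2$, $\hat\tau>t_{j+1}$ and $1-|X_{t_{j+1}}|\ge(c_*+1)h$.

For $K$ large, $e^{K(1-|X|)}$ is a submartingale while $|X|\ge1/2$. Hence, from time $t_{j+1}$, the process $1-|X|$ reaches $1/2$ before $c_*h$ with probability at least $ch$. By Girsanov's theorem it then stays above $1/4$ for a time $T$ with probability at least $c$.\qed

\medskip\noindent\textit{Proof of Theorem \ref{ito}.}

\noindent\textbf{Step 1: preliminaries.}
Let $\Gamma_t=g(t,X_t)Z_t+\int_0^tZ_sf(s,X_s)ds$. For $f$ and $k$, the one-step error of the Riemann sum is a martingale difference of order $h^3$ plus a term of order $h^{3+\theta}$. Replacing the Riemann sums by integrals therefore costs $O(h^{1+\theta})$, and it suffices to bound $\E[\Gamma_{\hat\tau\wedge T}-\Gamma_{\tau\wedge T}]$.

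Write $dY=\mu\,dt+\varsigma\,dW$, and let $\psi$ be the drift of $\Gamma$. These processes are bounded. By the BDG inequality and the H\"older continuity of the data, $(\mathbf S)$ holds with $\varsigma$ in place of $\sigma$ and $(\mu,\psi)$ in place of $b$, after decreasing $\beta$. We take $\beta\le1/4$ and put $\epsilon=\beta/10$.

Call a random variable \emph{negligible} if each of its $L^p$ norms is $O(h^n)$ for every $n$, uniformly in the grid time considered. Write $A\lesssim B$ if $|A|\le CB+N$ with $N$ negligible. This relation is preserved by conditional expectation. If $\|A\|_p=O(h^a)$ for all $p$, then $A\lesssim h^{a-\epsilon}$.

For a stopping time $S$, let $\tau_S=\inf\{s\ge S:Y_s\le0\}\wedge T$. We use the standard bound (compare \cite{BGG17})
\begin{equation}\label{surv}
\P(\tau_S-S>z\mid\F_S)\le CY_S^+/\sqrt z,\qquad0<z\le T .
\end{equation}
To prove it, let $l=c\sqrt z$ with $c$ small, and suppose that $0<Y_S<l$. Let $\zeta$ be the exit time from $]0,l[$ after $S$, capped at $T$. Until $\zeta$, the drift of $Y(l-Y)$ is at most $-a_0^2/2$. Thus $\E[\zeta-S\mid\F_S]\le CY_Sl$, and then $l\,\P(Y_\zeta=l\mid\F_S)\le CY_S$. These two bounds give \eqref{surv}. The proof only uses that the coefficients are bounded and that the diffusion coefficient is bounded below on $\{|Y|\le a_0/2\}$.

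Integrating \eqref{surv}, we get
\begin{equation}\label{surv2}
\E[(\tau_S-S)\wedge z\mid\F_S]\le CY_S^+\sqrt z,\qquad\E[\sqrt{\tau_S-S}\mid\F_S]\le C(Y_S^++h)\log(1/h).
\end{equation}
The role of $u-g$ is played by $v_s=\E[\int_s^{\tau_s}\psi_zdz\mid\F_s]$. Note that $\Gamma_s+v_s=\E[\Gamma_{\tau_s}\mid\F_s]$.

\medskip\noindent\textbf{Step 2: $v$ is almost linear near the boundary.}
Let $t<T$ be a grid time. We claim that there is a uniformly bounded $\F_t$-measurable $\Lambda$ such that, on $\{0<Y_t\le h^{1-\epsilon}\}$,
\begin{equation}\label{almost}
v_s-\Lambda Y_s^+\lesssim h^{1+\beta-3\epsilon}\qquad\text{for }s\in\{t,t+\Delta\}.
\end{equation}
We work on this event, where $Y_s\lesssim h^{1-\epsilon}$. We may assume $Y_s>0$, since otherwise the left side vanishes. If $T-t\le h$, then \eqref{surv2} gives the claim with $\Lambda=0$.

Otherwise let $t'=t+h$, resample $W$ on $[t,t']$, and enlarge the filtration accordingly. Define
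\[
\tilde Y_z=Y_s+\varsigma_t(W_z-W_s)\quad(s\le z\le t'),\qquad\tilde Y_z=\tilde Y_{t'}+Y'_z-Y'_{t'}\quad(z\ge t').
\]
Let $\tilde\tau$ be the hitting time of $0$ by $\tilde Y$, capped at $T$. Put $\tilde\psi_z=\psi'_z\1_{z>t'}$ and $\tilde v_s=\E[\int_s^{\tilde\tau}\tilde\psi_zdz\mid\F_s]$.

The event $\{|\tilde Y_{t'}-Y'_{t'}|>a_0/2\}$ has exponentially small probability. If $\tilde Y$ is continued as a Brownian motion after $t'$ on that event, it satisfies the assumptions used for \eqref{surv}. Thus \eqref{surv2} applies to $\tilde Y$ up to negligible terms.

Let $\zeta=\tau_s\wedge\tilde\tau$. Applying \eqref{surv2} at time $\zeta$ to whichever process is still positive, we get
\[
v_s-\tilde v_s\lesssim\E\Big[\int_s^\zeta|\psi_z-\tilde\psi_z|dz+|Y_\zeta-\tilde Y_\zeta|\ \Big|\ \F_s\Big].
\]
By $(\mathbf S)$, the diffusion coefficient of $Y-\tilde Y$ is $O(h^\beta)$ in every $L^p$. Its drift, and $\psi-\tilde\psi$, are bounded before $t'$ and are $O(h^\beta)$ in every $L^p$ after $t'$. Truncate the small coefficients at $h^{\beta-\epsilon}$; the excess is negligible. The BDG inequality and \eqref{surv2} give
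\[
v_s-\tilde v_s\lesssim h^{\beta-\epsilon}\,\E[\sqrt{\tau_s-s}\mid\F_s]+\E[(\tau_s-s)\wedge h\mid\F_s]\lesssim h^{1+\beta-3\epsilon}.
\]

It remains to compute $\tilde v_s$. For $y>0$, let $\tau'(y)$ be the first time after $t'$ at which $y+Y'-Y'_{t'}$ vanishes, capped at $T$. Put
\[
\varphi(y)=\E\Big[\int_{t'}^{\tau'(y)}\psi'_zdz\ \Big|\ \F_t\Big],
\]
and extend $\varphi$ to an odd function. We have $|\varphi(y)|\le C(|y|+\sqrt h)$. This is trivial for $|y|>a_0/4$. For smaller $y$ it follows from \eqref{surv2}, because $\P(|Y'_{t'}|>a_0/4\mid\F_t)\le Ce^{-c/h}$.

Given $\F_t$, the path $W'$ is independent of the increments of $W$ on $[t,t']$. The reflection principle therefore gives
\[
\tilde v_s=\Phi(t'-s,Y_s),\qquad\Phi(z,y)=\int\varphi(y+\nu_t\sqrt z\,y')\,p(y')dy',
\]
where $p$ is the standard normal density. The function $\Phi$ is $\F_t$-measurable and $\Phi(z,0)=0$. For $h/2\le z\le h$ and $|y|\le\sqrt h$, differentiating the Gaussian kernel yields
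\[
|\partial_y\Phi|\le C,\qquad|\partial_y^2\Phi|\le Ch^{-1/2},\qquad|\partial_z\partial_y\Phi|\le Ch^{-1}.
\]
With $\Lambda=\partial_y\Phi(h,0)$ we obtain $\tilde v_s-\Lambda Y_s\lesssim h^{3/2-2\epsilon}$. This proves \eqref{almost}.

\medskip\noindent\textbf{Step 3: the corrector.}
Put $\hat\nu_i=\nu_{t_i}\vee a_0$, $r_i=Y_{t_i}/(h\hat\nu_i)$ and
\[
w_i=\Gamma_{t_i}+v_{t_i}(1+\kappa(r_i)).
\]
Then $w=\Gamma$ at time $\hat\tau\wedge T$, and $w_0-\E\Gamma_{\tau\wedge T}$ is exponentially small. We estimate $e_i=\E[w_{i+1}-w_i\mid\F_{t_i}]$ on $\{r_i>c_0\}$.

Suppose that $Y_{t_i}>h^{1-\epsilon}$. Outside an event of negligible probability, $Y$ stays above $h^{1-\epsilon}/2$ during the step. Then $\tau_{t_i}=\tau_{t_{i+1}}$, and $\kappa(r_i)$ and $\kappa(r_{i+1})$ are negligible. Hence $e_i$ is negligible.

Suppose that $Y_{t_i}\le h^{1-\epsilon}$. The identity $Y_{t_j}^+(1+\kappa(r_j))=h\hat\nu_jV(r_j)$ and \eqref{almost} give
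\[
e_i-h\Lambda\big(\E[\hat\nu_{i+1}V(r_{i+1})\mid\F_{t_i}]-\hat\nu_iV(r_i)\big)\lesssim h^{1+\beta-3\epsilon}.
\]
Let $G_1=\varsigma_{t_i}(W_{t_{i+1}}-W_{t_i})/(h\hat\nu_i)$, which is standard normal given $\F_{t_i}$. By $(\mathbf S)$,
\[
\hat\nu_{i+1}-\hat\nu_i\lesssim h^{2\beta-\epsilon},\qquad r_{i+1}-r_i-G_1\lesssim h^{2\beta-2\epsilon}.
\]
Now $V$ is Lipschitz apart from one jump, $G_1$ has a bounded density, and $PV(r_i)=V(r_i)$. So the expression in parentheses is $\lesssim h^{2\beta-2\epsilon}$, and $e_i\lesssim h^{1+\beta-3\epsilon}$.

Finally we count the steps of the second kind. Put $R=h^{1-\epsilon}$ and apply \eqref{surv} to $Y+R$. From $\{0<Y\le R\}$, the process reaches $-R$, or time $T$ occurs, within time $CR^2$ with conditional probability at least $3/4$. After reaching $-R$ it is still negative at the next grid time, except with exponentially small probability. The block argument of Proposition \ref{occ} bounds the expected number of such steps before $\hat\tau\wedge T$ by $Ch^{-2\epsilon}$. Summing the $e_i$, we obtain
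\[
\E[\Gamma_{\hat\tau\wedge T}-\Gamma_{\tau\wedge T}]=O(h^{1+\beta-5\epsilon})=O(h^{1+\beta/2}).
\]
The theorem follows.\qed

\section{Conclusion}

For uniformly elliptic diffusions, the rate of the boundary correction is now determined on the whole scale $\H_{1+\theta}$, $0<\theta\le1$, and its leading term is explicit for smoother data. Outside the Markovian setting, the correction works when the coefficients depend stably on the noise and can fail otherwise.

Some questions are not treated here. We do not consider discontinuous payoffs, for which $g\notin\H_{1+\theta}$. Theorem \ref{ito} concerns the sampled process, so it does not include the error made in simulating that process, and we do not claim that its exponent is optimal.

\appendix

\section{Proof of Lemma \ref{struct} for $\theta=1$}

The argument is a pointwise estimate of Calder\'on--Zygmund type. After an odd reflection, the only second-order terms that can diverge are the mixed ones.

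Let $R\le R_0$ and fix $p>d+2$. Proposition \ref{pde}(ii), with $(1-\vartheta)p<1$, shows that $D^2v$ and $\partial_tv$ belong to $L^p(\D)$. Since $g\in\H_2$, the functions $v$, $\nabla v$ and $\partial_tv+\frac12a:D^2v$ are bounded on $\D$.

\subsection{Flattening and reflection}

Choose a square matrix $\Sigma$ with $\Sigma\Sigma^*=a^\circ$ and $\nabla F^\circ\Sigma=\nu^\circ e_1^*$. Introduce the coordinates $z=(z_1,z')$ by
\[
z_1=F(s,y)/\nu^\circ,\qquad z_j=\big(\Sigma^{-1}(y-x)\big)_j\quad(j\ge2).
\]
This change of variables is of class $\H_2$. It sends $x$ to $(R,0)$ at time $t$, with Jacobian $\Sigma^{-1}$. Put $Q_l=[t,t+l^2[\,\times B(0,l)$. If $R_0$ is small, the chart covers $Q_{l_*}\cap\{s\le T\}$ for a fixed $l_*\in]0,1]$, and $\D$ corresponds to $\{z_1>0\}$. In $Q_l$, for $R\le l\le l_*$,
\[
\Big|\partial_sv+\tfrac12\sum_j\partial^2_{z_j}v\Big|\le C+Cl\,|D_z^2v|\qquad\text{on }\{z_1>0,\ s<T\}.
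\]

Extend $v$ by $0$ for $s>T$ and as an odd function of $z_1$. Both extensions preserve the Sobolev class $W^{1,2}_p$ (one derivative in time, two in space), because $v$ vanishes on $\{s=T\}$ and on $\{z_1=0\}$. Multiply by a fixed smooth cutoff, even in $z_1$, equal to $1$ on $Q_{l_*/2}$ and supported in $Q_{l_*}$. Call the result $\hat v$.

The function $\varphi=-(\partial_s+\frac12\sum_j\partial_{z_j}^2)\hat v$ is odd in $z_1$ and supported in $Q_{l_*}$. Since $p>d+2$, it satisfies
\begin{equation}\label{morrey}
\|\varphi\|_{L^p(Q_l)}\le Cl^{(d+2)/p}\qquad\text{for all }l\ge R .
\end{equation}
Moreover $\hat v$ is the backward heat potential of $\varphi$.

\subsection{Dyadic decomposition}

Let $l_j=2^jR$. Let $v_0$ be the potential of $\varphi\1_{Q_{l_0}}$, and $v_j$ that of $\varphi\1_{Q_{l_j}\setminus Q_{l_{j-1}}}$ for $j\ge1$. Only the indices with $l_j\le2l_*$ occur. H\"older's inequality and \eqref{morrey} give $|v_j|\le Cl_j^2$ for $s\ge t$.

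For $j\ge1$, the function $v_j$ solves the backward heat equation in $Q_{l_{j-1}}$. Its derivatives of parabolic order $n$ are thus $O(l_j^{2-n})$ on $Q_{l_j/4}$. Since $v_j$ is odd in $z_1$, its Taylor polynomial of parabolic degree two at $(t,0)$ has the form
\[
P_j=z_1(A_j+B_j\cdot z'),\qquad|A_j|\le Cl_j,\quad|B_j|\le C .
\]
Put $P_0=0$. For $l\ge R$, on $Q_l$ we have $|v_j-P_j|\le Cl^3/l_j$ if $l_j\ge4l$, and $|v_j-P_j|\le Cl^2$ otherwise. Define $\ell=\sum_{j\ge1}(A_j+B_j\cdot z')$. Summing over $j$,
\[
|\hat v-z_1\ell|\le Cl^2\log(2l/R)\le Cl^3/R\qquad\text{on }Q_l .
\]

The function $\ell$ is affine in $y$, with $|\ell(x)|\le C$ and $|\nabla\ell|\le C\log(1/R)\le CR^{-1/2}$. It depends only on $z'$, so $\nabla\ell\,a^\circ(\nabla F^\circ)^*=\nu^\circ\nabla\ell\,\Sigma e_1=0$.

Finally $z_1=\bar\rho(y)+O(\varrho^2)$ and $|\ell(y)|\le C(1+\varrho/R)$. Taking $l=C(R+\varrho)$ gives the required bound wherever the cutoff equals $1$. Elsewhere $\varrho\ge c$, and the bound follows from the boundedness of $v$ and the estimates on $\ell$.\qed

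\end{document}
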